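\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Bc}{\overline B}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\zig}{zig}
\DeclareMathOperator{\load}{load}

\title{The Linear Tolerance Conjecture\\ for Secluded Partitions Is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
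\maketitle

\begin{abstract}
A partition of $\R^d$ is $(k,\eps)$-secluded if every closed $\ell_\infty$ ball of radius $\eps$ meets at most $k$ of its members. Such partitions are the geometric form of deterministic rounding schemes. For members of diameter at most $1$, the least possible $k$ is $d+1$. Vander Woude, Dixon, Pavan, Radcliffe and Vinodchandran attained it with $\eps=\frac1{2d}$ and conjectured that this $\eps$ is optimal up to a constant factor.

We disprove the conjecture. For every constant $t$ and all sufficiently large $d$, there is a $(d+1,t/d)$-secluded partition of $\R^d$ whose members have diameter at most $1$. The construction uses convex integration to confine the difficult points to a very sparse set, and then stretches space along that set. The choice of norm is essential: we also prove that the Euclidean version of the conjecture is true.
\end{abstract}

\section{Introduction}

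A rounding scheme replaces a point of $\R^d$ by a nearby representative. It is useful when all small perturbations of the input lead to only a few different outputs. This property is used to save random bits \cite{HK}, to design multi-pseudodeterministic and list replicable algorithms \cite{Gol,DPVV,CBPV}, and to reduce the randomness needed for differential privacy \cite{GKKM}. Grouping together the points that have the same representative turns the design of such schemes into a question about partitions.

\begin{definition}[Secluded Partition \cite{GR}]
A partition of $\R^d$ is \emph{$(k,\eps)$-secluded} if each closed $\ell_\infty$ ball of radius $\eps$ intersects at most $k$ members. The number $k$ is the \emph{degree} and $\eps$ is the \emph{tolerance}.
\end{definition}

Vander Woude, Dixon, Pavan, Radcliffe and Vinodchandran \cite{GR} showed that a partition with members of bounded diameter has degree at least $d+1$. Let $\eps^*(d)$ be the supremum of the tolerances that can be achieved with degree $d+1$ and members of $\ell_\infty$ diameter at most $1$. They proved $\frac1{2d}\le\eps^*(d)\le\frac1{2\sqrt d}$. They identified the gap between these bounds as their main open question, and predicted the answer.

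\begin{conjecture}[Linear Universal Tolerance Conjecture \cite{GR}]
$\eps^*(d)=O(1/d)$.
\end{conjecture}

The same authors later proved that degree $k$ and tolerance $\eps$ must satisfy $k\ge(1+2\eps)^d$, which gives $\eps^*(d)\le\ln(d+1)/d$ \cite{GR2}. In the other direction, Ghentiyala, Kamath, Kumar and Manurangsi \cite{GKKM} obtained degree $O(d\log d)\,e^{O(\eps d)}$ from random coverings. These results settle the order of the tolerance when the degree may be a sufficiently large power of $d$. They leave the conjecture open. To our knowledge, all earlier constructions of degree $O(d)$ have tolerance $O(1/d)$.

\subsection{Our Contributions}

We prove that $d\,\eps^*(d)\to\infty$. So the conjecture fails in all large dimensions, and it fails with the degree equal to exactly $d+1$. We also prove that it becomes true when balls and diameters are Euclidean. For that norm the earlier bound was also $O(\log d/d)$ \cite{Fil,GR2}.

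Our construction relies on compactness, and we do not obtain an explicit rate at which $d\,\eps^*(d)$ grows. Its members are not hypercubes.

\section{Main Results and Proof Outlines}

\begin{theorem}[Tolerance Theorem]\label{thm:main}
For every $t>0$ there is $d_0$ such that, for all $d\ge d_0$, there is a $(d+1,t/d)$-secluded partition of $\R^d$ whose members have $\ell_\infty$ diameter at most $1$.
\end{theorem}

\begin{proof}[Proof Outline]
We start from the counting principle behind the scheme of Hoza and Klivans \cite{HK}. Take $d+1$ partitions, called colors, and round $x$ using the first color that has no boundary near $x$. If each coordinate can spoil only one color, then some color is always available. At tolerance $t/d$, however, a typical coordinate spoils about $t$ colors. We therefore use this rule only on a sparse set, and a different rule elsewhere.
\begin{enumerate}
\item Split the coordinates into blocks of about $m$ coordinates each, where $m$ is a huge constant. In each block, the boundaries of the colors are level sets of the components of one map. The Jacobian of this map is a sum of dense, nearly orthogonal rank one terms.
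\item Add rapid oscillations to the map. Its Jacobian becomes the sum of a matrix supported on at most $\gamma m$ rows and columns and a matrix with tiny entries. Its total size grows only by an absolute constant factor.
\item Reparametrize so that each coordinate moves one component at a time. The tiny part of the Jacobian then acts only when the coordinate lies in a thin slab, which we call a wall.
\item If at most $\gamma d$ coordinates lie in walls, then one of about $\gamma d$ colors has only a bounded number of boundaries nearby. Rounding with that color uses far fewer than $d$ members near any point.
\item Walls are thin, so there is room to corrugate them. We do this so that a coordinate in a wall slows down its neighbors in an expander graph. If more than $\gamma d$ coordinates lie in walls, then at most $d$ colors are spoiled, and the original rule works.\qedhere
\end{enumerate}
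\end{proof}

Rounding each point to a fixed point of its member gives the following.

\begin{corollary}[Deterministic Rounding]
There are maps $f_d\colon\R^d\to\R^d$ that move each point by at most $1$ in $\ell_\infty$ and take at most $d+1$ values on each $\ell_\infty$ ball of radius $\eps(d)$, where $\eps(d)=\omega(1/d)$.
\end{corollary}

Step 2 is the step that needs the $\ell_\infty$ norm. It adds isolated entries of size about $m^{0.98}$ to gradients that have $m$ entries of constant size. Such an entry is negligible in the dual norm $\ell_1$, but would dominate in $\ell_2$. The next result shows that no other method can succeed in the Euclidean case.

\begin{theorem}[Euclidean Tolerance Bound]\label{thm:euclid}
Let $d\ge7$. Suppose that the members of a partition of $\R^d$ have Euclidean diameter at most $1$, and that each closed Euclidean ball of radius $\eps$ meets at most $d+1$ members. Then $\eps\le 6/(d-6)$.
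\end{theorem}

\begin{proof}[Proof Outline]
We build a Lipschitz map at bounded distance from the identity whose Jacobian determinant is at most $(2+2/\eps)^d/(d+1)!$ in absolute value. Such a map cannot shrink volume uniformly.
\end{proof}

\section{Related Work in Mathematics}

\paragraph{Coverings and dimension.}
Erd\H{o}s and Rogers \cite{ER} covered space by translates of a convex body with multiplicity $O(d\log d)$. Filtser \cite{Fil} used the Brunn--Minkowski inequality to bound sparse partitions, and Dunkelman et al.\ \cite{DGK} studied a colored Euclidean variant. The number $1/(2\eps^*(d))$ is the best constant in the statement that $\ell_\infty^d$ has Nagata dimension at most $d$ \cite{LS}. Theorem~\ref{thm:main} says that this constant is $o(d)$.

\paragraph{Spherical cubes.}
Step 1 adapts the method of Kindler, O'Donnell, Rao and Wigderson \cite{KORW}, who built tilings by consistent sampling from a smooth product density. The idea of combining many structures on blocks of fixed dimension appears in the cube triangulations of Orden and Santos \cite{OS}.

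\paragraph{Convex integration.}
The oscillations in steps 2 and 5 come from the method of Nash \cite{Nash}, Kuiper \cite{Kui} and Gromov \cite{Gro}. Our formula for a single oscillation is the corrugation formula of Theilli\`ere \cite{The}. The rule by which two weights compete in step 2 is modeled on the dependent rounding of Srinivasan \cite{Sri}. We prove everything that we use from these sources.

\section{Organization}

Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:selectors}, \ref{sec:rank} and~\ref{sec:block} carry out steps 1, 2 and 3 in a single block. Section~\ref{sec:stretch} constructs the corrugation for step 5, and Section~\ref{sec:main} assembles the partition. Section~\ref{sec:euclid} proves Theorem~\ref{thm:euclid}, and Section~\ref{sec:future} lists open questions.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item $[n]=\{1,\dots,n\}$. The $\ell_\infty$ metric is $d_{max}$ and its closed balls are $\Bc_\eps(x)$. Distances and Lipschitz constants refer to $d_{max}$, except in Section~\ref{sec:euclid}.
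\item A function on $\R^m$ is \emph{periodic} if it is invariant under $2\Z^m$. We regard it as a function on the compact torus $\R^m/2\Z^m$.
\item For $u,v\in\R^m$ we use the normalized product $\ip uv=\frac1m\sum_au_av_a$ and norm $\|v\|_2=\ip vv^{1/2}$. The entrywise product is $u\circ v$, and $\mathbf u_a$ is the $a$th standard basis vector.
\item A \emph{line} of a matrix is a row or a column. Column $a$ of $J$ is $J_{\cdot a}$.
\item $\cut(u)$ equals $1$ for $u\le1$, equals $0$ for $u\ge2$, and is linear in between.
\item Auxiliary symbols introduced in a proof are local to that proof.
\end{itemize}

\section{Selectors}\label{sec:selectors}

Fix $m$ and $N$. A \emph{type} is an element $\tau\in\Z/N\Z$, a \emph{label} is an element $z\in\{0,1\}^m$, and a \emph{row} is a pair $i=(\tau,z)$. Let $\mathcal R$ be the set of rows. The \emph{mass} of $u\in\R^{\mathcal R}$ is $\frac1N\sum_i|u_i|$. For a matrix $J$ with rows $\mathcal R$ and columns $[m]$, let $\mu_a(J)$ be the mass of $J_{\cdot a}$. The \emph{fence} of $z$ is the set of $x\in\R^m$ such that $x_a-z_a$ is an odd integer for some $a$.

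\begin{definition}[Selector]
A continuous periodic map $Y\colon\R^m\to\R^{\mathcal R}$ is a \emph{selector} if, for each type $\tau$, we have $\max_zY_{\tau z}>\frac23$ everywhere, and $Y_{\tau z}<\frac13$ on the fence of $z$ for each $z$.
\end{definition}

A continuous periodic map that is uniformly close enough to a selector is again a selector.

A selector, a type $\tau$ and a \emph{threshold} $\theta\in[\frac13,\frac23]$ define a rounding of $\R^m$. Given $x$, take the lexicographically first $z$ with $Y_{\tau z}(x)>\theta$. Then $x$ is not on the fence of $z$, so exactly one point of $z+2\Z^m$ is at distance less than $1$ from $x$. Round $x$ to that point.

By compactness, the set $\{Y_{\tau z}\ge\frac13\}$ has positive distance from the fence of $z$. Hence two sufficiently close points that select the same label are rounded to the same point. The closeness required depends only on $Y$.

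\begin{lemma}[Base Selector]\label{lem:base}
There is an absolute constant $C_1\ge1$ with the following property. For each $m$ there are $N$, a smooth selector $Y^0$, and smooth positive periodic functions $P_z$ with $\sum_zP_z=1$, such that the vectors $g_z=\nabla\log P_z$ satisfy the following at every point.
\begin{enumerate}[label=(\alph*)]
\item If $z$ has distribution $P$, then the coordinates $g_{z,a}$ are independent, have mean $0$, and satisfy $\E|g_{z,a}|^{200}\le C_1^{200}$.
\item The Jacobian is a finite sum of \emph{terms}, $DY^0=\sum_jw_je_jg_{z(j)}^T$. Each $e_j\in\R^{\mathcal R}$ is a constant vector of mass $100/m$ with one nonzero entry. The $w_j$ are continuous and periodic, $0\le w_j\le1$, and $\sum_{j:z(j)=z}w_j\le mP_z$ for each $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$, to be chosen below, put
\[
\phi(u)=\frac{\delta+\cos^{200}(\pi u/2)}{2\delta+\cos^{200}(\pi u/2)+\sin^{200}(\pi u/2)},\qquad P_z(x)=\prod_a\phi(x_a-z_a).
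\]
Since $\phi(u)+\phi(u-1)=1$, this is a product distribution and each $g_{z,a}$ has mean $0$. The denominator lies in $[2^{-99},3]$, and $|\cos|^{199}\le(\delta+\cos^{200})^{199/200}$. Thus $|\phi'/\phi|=O(\phi^{-1/200})$ uniformly in $\delta$, which proves (a). On the fence of $z$ we have $P_z\le\delta$.

Take a smooth $\chi$ that is $0$ on $(-\infty,-\ln2]$ and $1$ on $[0,\infty)$, with $0\le\chi'\le2$. Given positive numbers $(E_z)$, set
\[
\ell_z=\ln(P_z/E_z),\qquad F_z=\prod_{z'\ne z}\chi(\ell_z-\ell_{z'}).
\]
Then $\max_zF_z=1$. Call $z$ \emph{near} if $\ell_z\ge\max\ell-\ln2$. For $z\ne z'$, the derivative $\partial F_z/\partial\ell_{z'}$ lies in $[-2,0]$ and vanishes unless $z$ and $z'$ are both near. Also $\sum_{z'}\partial F_z/\partial\ell_{z'}=0$. Therefore
\[
S_{z'}:=\sum_z|\partial F_z/\partial\ell_{z'}|\le4\,\#\{z\ne z': z\text{ and }z'\text{ are near}\}.
\]

Let the $E_z$ be independent standard exponential variables, so that $E_z/P_z$ is exponential with rate $P_z$. Suppose that $z\ne z'$ are both near, with $E_z/P_z=u$ and $E_{z'}/P_{z'}=v$. Then all the ratios $E_{z''}/P_{z''}$ are at least $\max(u,v)/2$. So both are near with probability at most
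\[
P_zP_{z'}\int_0^\infty\!\!\int_0^\infty e^{-\max(u,v)/2}\,du\,dv=8P_zP_{z'},
\]
and $\E S_{z'}\le32P_{z'}$.

Choose $Q$ so that with probability at least $\frac12$ all $E_z$ lie in $[1/Q,Q]$, and condition on this event. Now $\E S_{z'}\le64P_{z'}$. Set $\delta=2^{-m-1}Q^{-2}$. Since $\max_zP_z\ge2^{-m}$, this makes $F_z=0$ on the fence of $z$.

The function $S_{z'}/P_{z'}$ is uniformly continuous in $(x,E)$. Hence there is a finite list of vectors $E^\tau$, $\tau\in\Z/N\Z$, over which $S_{z'}$ averages at most $100P_{z'}$ for all $x$ and $z'$. Let $Y^0_{\tau z}$ be $F_z$ computed with $E^\tau$. For $j=(\tau,z,z')$, put $z(j)=z'$ and $w_j=\frac m{100N}|\partial F_z/\partial\ell_{z'}|$. Let $e_j$ have the entry $\pm100N/m$ in row $(\tau,z)$, with the plus sign exactly when $z=z'$. The chain rule gives the formula in (b). Repeating the list enough times ensures $w_j\le1$.
\end{proof}

\section{Rank Reduction}\label{sec:rank}

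This section proves the main analytic step.

\begin{theorem}[Rank Reduction]\label{thm:rank}
There is an absolute constant $C_2$ such that for every $\gamma\in(0,1)$ there is $L_0$ with the following property. For every $\sigma>0$ and all sufficiently large $m$, there are a smooth selector $Y$, a smooth periodic matrix function $H$, and $\delta_0>0$ such that at every point $x$:
\begin{enumerate}[label=(\alph*)]
\item $\mu_a(H)\le L_0$ for all $a$, and $\sum_a\mu_a(H)\le C_2m$;
\item $\mu_a(DY-H)\le\sigma$ for all $a$;
\item some set of at most $\gamma m$ lines contains all nonzero entries of $H(x')$ for all $x'\in\Bc_{\delta_0}(x)$.
\end{enumerate}
\end{theorem}

It will be important that $C_2$ is independent of $\gamma$ and that $L_0$ is independent of $\sigma$.

\subsection{Duels}

The basic move lets two weights compete until one of them is zero.

\begin{lemma}[Duel Lemma]\label{lem:duel}
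Let $Y\colon\R^m\to\R^{\mathcal R}$ be smooth and periodic. Let $e,f$ (with values in $\R^{\mathcal R}$), $v$ (with values in $\R^m$) and $r,c\ge0$ be continuous periodic functions. Let $A\subseteq A'$ be subsets of the torus with $A$ closed and $A'$ open, and let $\delta>0$. There are a smooth periodic $Y'$ and continuous periodic $r',c'\ge0$ such that:
\begin{enumerate}[label=(\roman*)]
\item all entries of $Y'-Y$ and of $DY'-DY-\big((r'-r)e+(c'-c)f\big)v^T$ have absolute value at most $\delta$;
\item at each point, $r'+c'\le r+c$; if $r'>r$, then $r>0$ and $c'=0$; and if $c'>c$, then $c>0$ and $r'=0$;
\item $r'c'=0$ on $A$, and $(r',c')=(r,c)$ outside $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (ii) implies that a zero weight stays zero, and it is preserved when changes are composed. In a sequence of changes satisfying (ii), at most one change increases a weight. So the total variation of $(r,c)$ along the sequence is at most $3(r+c)$.

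Cover $A$ by finitely many closed sets $A_l$, lying in open sets $O_l\subseteq A'$ on which $v$ is within $\delta_1$ of a constant rational vector $v_l$. We apply the lemma in turn to each pair $A_l\subseteq O_l$, with $v_l$ in place of $v$. By the bound on total variation, this replacement costs $O(\delta_1)$ in (i), however many sets are used. It therefore suffices to treat a constant rational $v$.

Choose continuous $\kappa,\kappa'$ with values in $[0,1]$ such that $\kappa=1$ on $A$, $\kappa'=1$ wherever $\kappa>0$, and $\kappa'=0$ outside $A'$. At a point with $r+c>0$, divide $[0,1]$ into consecutive intervals $I_0,I_1,I_2$ of lengths
\[
1-\kappa,\qquad \frac{\kappa r}{r+c},\qquad \frac{\kappa c}{r+c}.
\]
Put $o_0=(r,c)$, $o_1=(r+c,0)$ and $o_2=(0,r+c)$. For $u\in I_n$ define
\[
\Theta(x,u)=(1-\kappa')(r,c)+\kappa'\min\{1,\dist(u,\partial I_n)/\delta_2\}\,o_n .
\]
Put $\Theta=0$ where $r+c=0$. Then $\Theta$ is continuous and extends with period $1$ in $u$. Its mean over $u$ is $(r,c)+O(\delta_2)$. Each value of $\Theta$ is a multiple of $o_0$, or of an $o_n$ with $|I_n|>0$, by a factor in $[0,1]$. So every value satisfies (ii), and also (iii).

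For small $\delta_2$, the function $(\Theta_1-r)e+(\Theta_2-c)f$ is uniformly close to a smooth function $U(x,u)$ that is periodic in both variables and has mean zero in $u$. For a large integer $n$ with $nv\in\Z^m$, set
\[
Y'(x)=Y(x)+\frac1n\int_0^{n v^Tx}U(x,u)\,du,\qquad (r',c')(x)=\Theta(x,nv^Tx).
\]
Then $Y'-Y=O(1/n)$ and $DY'-DY=U(x,nv^Tx)v^T+O(1/n)$. This gives (i).
\end{proof}

\subsection{Proof of the Rank Reduction Theorem}

Start with $Y=Y^0$ from Lemma~\ref{lem:base}, and put
\[
M=24/\gamma,\qquad\Lambda=m^{0.01},\qquad\alpha=m^{0.98}.
\]
In this proof $m$ is large and implied constants depend only on $\gamma$. Write $g_j=g_{z(j)}$ and $\tilde g_{j,a}=|g_{j,a}|-\E|g_{z,a}|$. Independence of the coordinates gives, for every $v\in\R^m$,
\begin{equation}\label{eq:iso}
\sum_jw_j|\ip{g_j}v|\le C_1\sqrt m\,\|v\|_2,\qquad \sum_jw_j|\ip{\tilde g_j}v|\le C_1\sqrt m\,\|v\|_2 .
\end{equation}

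\paragraph{The process.}
The terms and the columns are the \emph{players}. Each player has a weight and a \emph{ledger}. Column $a$ has weight $c_a$, initially $1$, and all ledgers start at $0$. We also maintain a matrix $W$, initially $DY^0$. All of these are continuous periodic functions of $x$.

The terms $j=1,2,\dots$ enter one at a time. When $j$ enters, the earlier terms have their final weights $r_{j'}$. Define
\begin{align*}
\load_j&=\sum_{j'<j}r_{j'}\big(|\ip{g_j}{g_{j'}}|+|\ip{\tilde g_j}{\tilde g_{j'}}|\big),&
r_j^0&=w_j\cut\Big(\frac{\|g_j\|_\infty}\Lambda\Big)\cut\Big(\frac{\load_j}{m^{3/4}}\Big),\\
\theta_{j,a}&=\cut\Big(\frac1{3C_1m}\sum_{j'<j}r_{j'}|g_{j',a}|\Big),&
h_{j,a}&=\theta_{j,a}\max\{-2\Lambda,\min\{2\Lambda,g_{j,a}\}\}.
\end{align*}
Wherever $r_j^0>0$ we have $\|g_j\|_\infty\le2\Lambda$, $\load_j\le2m^{3/4}$ and $h_j=\theta_j\circ g_j$.

Term $j$ starts with weight $r_j=r_j^0$ and duels the columns $a=1,\dots,m$ in turn. For each duel, apply Lemma~\ref{lem:duel} to the weights $r_j,c_a$ with
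\[
e=e_j,\qquad f=W_{\cdot a}/\alpha,\qquad v=h_j\circ c+\alpha\mathbf u_a .
\]
Here $A$ is the set where both players have ledger at most $M$, and $A'$ is the set where both have ledger less than $2M$. Let $\Delta r,\Delta c$ be the changes in the weights. Add $|\Delta r|+|\Delta c|$ to both ledgers, and add $\Delta r\,e_jh_j^T$ to $W$.

Expanding the products shows that, apart from the error in (i), this duel changes $DY-W\diag(c)$ by
\begin{equation}\label{eq:err}
\Delta r\,(\alpha-\Delta c\,h_{j,a})\,e_j\mathbf u_a^T\;+\;\frac{\Delta c}\alpha\,W_{\cdot a}(h_j\circ c)^T,
\end{equation}
where $W$ and $c$ have their values before the duel. There are finitely many duels. We make the errors in (i) so small that their sum is negligible and $Y$ remains a selector. The rest of the analysis takes place at one fixed point $x$.

\paragraph{Step 1: Weights and ledgers.}
The initial weights sum to at most $2m$, and duels do not increase the sum. Each weight is at most $1$ plus the player's ledger. A duel that changes anything starts with both ledgers below $2M$, hence with $r_j+c_a\le6M$, and adds at most $12M$ to the ledgers. Thus ledgers never exceed $14M$, and weights never exceed $15M$.

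Call a player a \emph{survivor} if its final weight is positive. In a duel involving a survivor, let $\Delta$ be its change in weight and $\Delta'$ its opponent's. Let $D=-\Delta-\Delta'\ge0$ be the weight destroyed. By (ii) we have $\Delta'\le0$, so
\[
|\Delta|+|\Delta'|\le2\Delta+3D.
\]
Each duel involves two players, and the final weights together with all destroyed weight sum to at most $2m$. So the ledgers of the survivors sum to at most $12m$. In particular, at most $\gamma m/2$ survivors have ledger greater than $M$. If term $j$ and column $a$ both survive, then (iii) shows that one of them is among these.

\paragraph{Step 2: Near orthogonality.}
For any coefficients $|\varepsilon_j|\le1$,
\begin{equation}\label{eq:gram}
\Big\|\sum_j\varepsilon_jr_jg_j\Big\|_2^2\le2\sum_jr_j\load_j+4\Lambda^2\sum_jr_j^2=O(m^{7/4}).
\end{equation}
The same bound holds for the $\tilde g_j$.

Little weight is discarded on entry. By Lemma~\ref{lem:base}(a), the terms with $\|g_j\|_\infty>\Lambda$ have total $w_j$ at most $m^2C_1^{200}\Lambda^{-200}=O(1)$. By \eqref{eq:iso}, $\sum_jw_j\load_j=O(m^{3/2}\Lambda)$. Markov's inequality gives $\sum_j(w_j-r_j^0)=O(m^{0.76})$. Since $\sum_jw_jg_{j,a}^2\le C_1^2m$, Cauchy--Schwarz gives
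\begin{equation}\label{eq:discard}
\sum_j(w_j-r_j^0)|g_{j,a}|=O(m^{0.88})\qquad\text{for every }a.
\end{equation}

\paragraph{Step 3: The matrix $H$.}
At the end of the process,
\[
W=\sum_jr_je_jh_j^T+\sum_jr_j^0e_j(g_j-h_j)^T+\sum_j(w_j-r_j^0)e_jg_j^T .
\]
Call these three sums $W_1,W_2,W_3$, and put $H=(W_1+W_2)\diag(c)$.

The definition of $\theta_{j,a}$ gives $\sum_jr_j|h_{j,a}|\le6C_1m+30M\Lambda\le7C_1m$. Also $\sum_jr_j^0|g_{j,a}-h_{j,a}|\le C_1m$. So $\mu_a(H)\le800C_1c_a$. As $c_a\le15M$ and $\sum_ac_a\le2m$, this proves (a).

By Step 1, the nonzero entries of $W_1\diag(c)$ lie in at most $\gamma m/2$ lines. Column $a$ of $W_2$ vanishes unless $\sum_jr_j|g_{j,a}|>3C_1m$. That inequality forces $\sum_jr_j\tilde g_{j,a}>C_1m$, which by \eqref{eq:gram} holds for only $O(m^{3/4})$ columns. So at most $\gamma m$ lines contain all nonzero entries of $H(x)$.

\paragraph{Step 4: The remainder.}
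The matrix $DY-H$ consists of $W_3\diag(c)$, the sum of the errors \eqref{eq:err}, and a negligible part. By \eqref{eq:discard}, each column of $W_3\diag(c)$ has mass $O(m^{-0.12})$. The first summands in \eqref{eq:err} give each column mass $O(\alpha/m)=O(m^{-0.02})$, because the ledger of that column is $O(1)$.

For the second summands, fix a column $a'$. Their total in this column is
\[
\frac1\alpha\sum_{j,a}\xi_{j,a}W^{(j,a)}_{\cdot a},\qquad\text{where}\quad\sum_j|\xi_{j,a}|=O(\Lambda)\ \text{ for each }a.
\]
Here $\xi_{j,a}=\Delta c\,h_{j,a'}c_{a'}$ is evaluated at the duel $(j,a)$, and $W^{(j,a)}$ is the matrix just before that duel. We have
\[
W^{(j,a)}_{\cdot a}=(DY^0)_{\cdot a}+\sum_{j'<j}(r_{j'}-r_{j'}^0)h_{j',a}e_{j'}+O(\Lambda)e_j .
\]
We bound the mass that each of these three parts contributes to $\sum_{j,a}\xi_{j,a}W^{(j,a)}_{\cdot a}$. The first contributes $O(\Lambda\sqrt m)$, by \eqref{eq:iso} with $v_a=\sum_j\xi_{j,a}$. The third contributes $O(\Lambda^2)$.

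For a suitable choice of signs $\rho_{j'}=\pm(r_{j'}-r_{j'}^0)$, the second part contributes at most
\[
\frac{100}m\sum_{j,a}\xi_{j,a}\sum_{j'<j}\rho_{j'}\theta_{j',a}g_{j',a}\;\le\;\frac{O(\Lambda)}m\sum_a\max_j|T_{j,a}|,\qquad\text{where}\quad T_j=\sum_{j'<j}\rho_{j'}g_{j'} .
\]
The inequality is summation by parts, using that $\theta_{j',a}\in[0,1]$ is nonincreasing in $j'$. Each $T_j$ has $\|T_j\|_2=O(m^{7/8})$: use \eqref{eq:gram} for the weights $r_{j'}$, and \eqref{eq:iso} and duality for the weights $r^0_{j'}$.

Since $\sum_j|\rho_j|\le3m$ and each $\rho_j$ is $O(1)$, we can choose $O(m^{1/16})$ of the vectors $T_j$ so that every $T_j$ is within $O(\Lambda m^{15/16})$ of a chosen one in all coordinates. Therefore
\[
\frac1m\sum_a\max_j|T_{j,a}|=O(m^{1/16}m^{7/8})+O(\Lambda m^{15/16})=O(\Lambda m^{15/16}).
\]
In total, the second summands of \eqref{eq:err} give column $a'$ mass $O(\Lambda^2m^{15/16}/\alpha)=O(m^{-0.02})$. So $\mu_a(DY-H)\le\sigma/2$ for all $a$ when $m$ is large.

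\paragraph{Step 5: Smoothing.}
So far $H$ is only continuous. Take a tiny $\delta>0$, and choose $\delta_0$ so that the entries of $H$ vary by less than $\delta$ over distance $2\delta_0$. Replace each entry $h$ by $\operatorname{sign}(h)\max(|h|-\delta,0)$, and convolve with a smooth probability density supported in $\Bc_{\delta_0}(0)$. Entries change by at most $2\delta$, so (b) holds, and (a) holds after adding $1$ to the constants. If a new entry is nonzero somewhere in $\Bc_{\delta_0}(x)$, then the old entry was nonzero at $x$. This proves (c).\qed

\section{One Row per Coordinate}\label{sec:block}

We now arrange that, locally, each coordinate moves at most one row. We use a coarse period $s$ and a fine period $s'$, both reciprocals of integers. Put $I_H=[0,\frac14]+\Z$ and $I_L=[\frac12,\frac34]+\Z$.

\begin{definition}[Heavy Coordinates and Walls]
Given $s$, $s'$ and $p>0$, coordinate $a$ of a point $y$ is
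\begin{itemize}
\item \emph{heavy} if $\dist(y_a/s,I_H)\le\frac1{40}$;
\item a \emph{wall} if $\dist(y_a/s,I_L)\le\frac1{40}$ and $\dist(y_a/s',\Z)\le p$;
\item an \emph{inner wall} if $\dist(y_a/s,I_L)\le\frac1{80}$ and $\dist(y_a/s',\Z)\le p/2$;
\item \emph{idle} if it is neither heavy nor a wall.
\end{itemize}
\end{definition}

\begin{theorem}[Block Theorem]\label{thm:block}
There is an absolute constant $C\ge1$ such that for every $\gamma\in(0,1)$ there is $L\ge1$ with the following property. Let $p\in(0,\frac1{100})$. Let $m$ be sufficiently large, then $s$ sufficiently small, and then $s'$ sufficiently small. There are a selector $Z$ and $\eps_0>0$ such that, at each $y\in\R^m$, we can choose numbers $v_a\ge0$ and let each coordinate \emph{drive} at most one row, so that:
\begin{enumerate}[label=(\alph*)]
\item for each row $i$ and all $y',y''\in\Bc_{\eps_0}(y)$,
\[
\frac1N|Z_i(y')-Z_i(y'')|\le\sum_{a\text{ drives }i}\big(v_a|y_a'-y_a''|+p\,d_{max}(y',y'')\big);
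\]
\item $v_a\le L$ for all $a$, and $\sum_av_a\le Cm$;
\item each driving coordinate is either heavy, or an inner wall with $v_a=0$;
\item the heavy coordinates drive at most $\gamma m$ different rows.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Y,H,\delta_0$ from Theorem~\ref{thm:rank} with $\sigma=p^2/200$.

\emph{Separating the two parts of the Jacobian.} Choose a smooth $\Phi$ with $\Phi(0)=0$, $\Phi(u+1)=\Phi(u)+1$, $0\le\Phi'\le5$, and $\Phi'=0$ outside $I_H$. Define $y^H_a=s\Phi(y_a/s)$ and $y^L_a=s\Phi(y_a/s-\frac12)$. Both are within $s$ of $y_a$. Put
\[
X(y)=Y(y^L)+H(y^L)(y^H-y^L).
\]
For small $s$ this is a smooth selector, and
\begin{equation}\label{eq:X}
\partial_aX=\Phi'(y_a/s)\,H_{\cdot a}(y^L)+\Phi'(y_a/s-\tfrac12)\,\big[(DY-H)_{\cdot a}(y^L)+O(s)\big].
\end{equation}
The bracket has mass at most $2\sigma$. The first summand vanishes unless $y_a/s\in I_H$, and the second vanishes unless $y_a/s\in I_L$.

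\emph{Giving each row a time slot.} Choose smooth periodic functions $b_{ia}$ with
\[
\frac1N|\partial_aX_i|<b_{ia}<\frac1N|\partial_aX_i|+\frac\sigma{|\mathcal R|}.
\]
Put $B_a=\sum_ib_{ia}$ and $V_a=2B_a+p/2$. Starting at $0$, lay out consecutive intervals of lengths $2b_{ia}/V_a$ for $i\in\mathcal R$. The closed middle half of the $i$th interval is the \emph{slot} $J_{ia}(y)$. For fixed $a$ and $y$, the slots are disjoint and lie in $(0,2B_a/V_a)\subset(0,1)$.

Let $\lambda_{ia}(y,\cdot)$ be $0$ to the left of the slot, $1$ to its right, and linear on it. Writing $\{\cdot\}$ for the fractional part, define
\[
\rho_i(y)_a=s'\big(\lfloor y_a/s'\rfloor+\lambda_{ia}(y,\{y_a/s'\})\big),\qquad Z_i(y)=X_i(\rho_i(y)).
\]
The map $\rho_i$ is Lipschitz and moves points by at most $s'$. For small $s'$, therefore, $Z$ is a selector and $\frac1N|\partial_aX_i(\rho_i(y))|\le b_{ia}(y)$.

Let $\Sigma_{ia}$ be the set of $y$ with $\{y_a/s'\}\in J_{ia}(y)$. Outside $\Sigma_{ia}$, the function $\rho_i(y)_a$ is locally constant. On $\Sigma_{ia}$, its derivative in a direction $\dot y$ is at most $(V_a/b_{ia})|\dot y_a|+O(s')\|\dot y\|_\infty$ in absolute value, with an implied constant independent of $s'$.

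For fixed $a$, the sets $\Sigma_{ia}$ are disjoint compact subsets of the torus. Choose $\eps_0$ so small that each $\eps_0$-ball meets at most one of them. Say that $a$ drives $i$ at $y$ if some $y'\in\Bc_{\eps_0}(y)\cap\Sigma_{ia}$ has $\partial_aX_i(\rho_i(y'))\ne0$. Let $\bar V_a$ be the maximum of $V_a$ on this ball. For small $s'$, the chain rule along a segment gives
\[
\frac1N|Z_i(y')-Z_i(y'')|\le\sum_{a\text{ drives }i}\Big(\bar V_a|y_a'-y_a''|+\frac p4\,d_{max}(y',y'')\Big)
\]
for all $y',y''$ in the ball.

Suppose that $a$ drives $i$. By \eqref{eq:X}, $y_a/s$ is within $(s'+\eps_0)/s$ of $I_H$ or of $I_L$. We may assume that this distance is less than $\frac1{80}$.

In the case of $I_L$, we have $B_a\le11\sigma$ on the whole ball. So the slots lie in $(0,p/4)$, and $a$ is an inner wall if $\eps_0$ is small. Moreover $\bar V_a\le3p/4$, so (a) holds with $v_a=0$.

In the case of $I_H$, the coordinate is heavy, and we set $v_a=\bar V_a$. By \eqref{eq:X} and uniform continuity, $v_a\le10\mu_a(H(y^L))+1$ if $\eps_0$ is small. Setting $v_a=0$ for the coordinates that drive no row, we obtain (a), (b) and (c).

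Finally, if a heavy $a$ drives $i$, then $H_{ia}$ is nonzero at a point within $s+s'+\eps_0\le\delta_0$ of $y$. Choose one heavy driver for each such row. The resulting entries $(i,a)$ lie in distinct rows and distinct columns, so Theorem~\ref{thm:rank}(c) gives (d).
\end{proof}

\section{Stretching the Walls}\label{sec:stretch}

We now work in $\R^d$. The set $[d]$ is divided into blocks $b$ of sizes $m_b\in\{m,m+1\}$. A \emph{post} is a pair $(b,\nu)$ with $\nu\in[m+1]$. A \emph{client relation of degree $q$} declares certain coordinates to be clients of certain posts, with at most $q$ clients per post and at most $q$ posts per coordinate.

The next lemma lets the walls of each block occupy posts and slow down the clients of those posts. The walls are numbered in a way that skips the heavy coordinates. This feature will give the exact degree $d+1$.

\begin{lemma}[Stretching Lemma]\label{lem:stretch}
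For all $q,K\ge1$ there are $\Gamma\ge1$ and $p_0\in(0,\frac1{100})$ with the following property. Let $0<p\le p_0$, let $m$ and $s$ be given, and let $s'$ be sufficiently small. There is $\eps_1>0$ such that, for every $d$, every division into blocks and every client relation of degree $q$, there is a $\Gamma$-Lipschitz map $\psi\colon\R^d\to\R^d$ that moves points by at most $s'$ and satisfies the following at each $x$.

Classify the coordinates according to the point $\psi(x)$, and let block $b$ have $h_b$ heavy coordinates. The walls of block $b$ can be given distinct numbers in $[m_b-h_b]$. Call $(b,\nu)$ \emph{occupied} if some wall of block $b$ has number $\nu$. For each heavy coordinate $a$, the function $\psi_a$ is $3$-Lipschitz on $\Bc_{\eps_1}(x)$. It is $\frac1K$-Lipschitz there if $a$ is a client of an occupied post.
\end{lemma}

\begin{proof}
Rescale so that the fine period is $1$. This does not affect Lipschitz constants. The coarse period becomes $S=s/s'$, which may be taken as large as we wish in terms of $q$ and $m$.

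\emph{Assigning walls to clients.} Choose $O(1/S)$-Lipschitz functions $\eta,\lambda\colon\R\to[0,1]$ as follows. We require $\eta(u)=0$ if $\dist(u/S,I_H)\le\frac1{20}$, and $\eta(u)=1$ if $\dist(u/S,I_L)\le\frac1{10}$. We require $\lambda(u)=1$ if $\dist(u/S,I_L)\le\frac1{20}$, and $\lambda(u)=0$ if this distance is at least $\frac1{10}$. For $a'$ in block $b$ and $a\in[d]$, put
\[
R_{a'}(x)=\sum_{a''\in b,\ a''\le a'}\eta(x_{a''}),\qquad
\kappa_{a'a}(x)=\lambda(x_{a'})\max_\nu\,\cut\big(|R_{a'}(x)-\nu|\big).
\]
The maximum is over those $\nu$ for which $a$ is a client of $(b,\nu)$, and it is $0$ if there are none.

Within a block, the coordinates with $\eta(x_{a'})=1$ have values $R_{a'}$ at least $1$ apart. So for each $a$ and $x$, at most $4q$ coordinates $a'$ have $\kappa_{a'a}(x)>0$. Each coordinate is involved in $O(qm)$ functions $\kappa_{a'a}$ that are not identically zero, and each of these is $O(m/S)$-Lipschitz. For large $S$, their Lipschitz constants sum to at most $1$.

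Say that two coordinates conflict if they are clients of posts $(b,\nu)$ and $(b,\nu')$ with $|\nu-\nu'|\le3$. Each coordinate has at most $7q^2$ conflicts. So we can assign \emph{levels} in $[T]$, where $T=7q^2+1$, that differ on conflicting coordinates. Then for each $a'$ and $x$, at most one $a$ of each level has $\kappa_{a'a}(x)>0$.

\emph{The map.} Put
\[
A_l=(32q)^{-2l},\qquad\delta_l=(32q)^{-2l-1},\qquad p_0=\delta_T/8.
\]
Let $\zig(u)=2\dist(u,\Z)$ and $\omega_l(u)=\cut(\dist(u,\Z)/\delta_l)$. We will choose wavelengths $\varsigma_1,\dots,\varsigma_T\le p_0$ in order. Define $u^0_{a'}(x)=x_{a'}$ and
\[
u^l_{a'}(x)=u^{l-1}_{a'}(x)+A_l\sum_{a\text{ of level }l}\kappa_{a'a}(x)\zig(x_a/\varsigma_l).
\]
This function is Lipschitz with a constant depending only on $q,\varsigma_1,\dots,\varsigma_l$. For a coordinate $a$ of level $l$, put
\[
F_a(x,\zeta)=\prod_{a'}\Big(1-\kappa_{a'a}(x)\,\omega_l\big(u^{l-1}_{a'}(x)+A_l\kappa_{a'a}(x)\zig(\zeta)\big)\Big),\qquad\bar F_a(x)=\int_0^1F_a(x,\zeta)\,d\zeta .
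\]
As $\zeta$ ranges over $[0,1]$, the argument of $\omega_l$ is uniformly distributed on an interval of length $A_l\kappa_{a'a}$. So each subtracted term has mean at most $4\delta_l/A_l=1/(8q)$. At most $4q$ such terms are nonzero, and hence $\bar F_a\ge\frac12$.

It follows that $F_a/\bar F_a$ takes values in $[0,2]$. It is Lipschitz in $x$, uniformly in $\zeta$, with a constant depending only on $q$, $l$ and $\varsigma_1,\dots,\varsigma_{l-1}$. Choose $\varsigma_l$ so that $\varsigma_l$ times this constant is at most $1/K$. Define
\[
G_a(x,\zeta)=\varsigma_l\int_0^\zeta\Big(\frac{F_a(x,\zeta')}{\bar F_a(x)}-1\Big)d\zeta',\qquad\psi_a(x)=u^T_a(x)+G_a(x,x_a/\varsigma_l).
\]
The function $G_a$ has period $1$ in $\zeta$, is bounded by $\varsigma_l$, and is $\frac1K$-Lipschitz in its first argument. Thus $\psi$ moves points by less than $1$, and its Lipschitz constant is at most some $\Gamma=\Gamma(q,K)$.

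\emph{Verification.} Fix $x$. For large $S$, the following hold throughout $\Bc_1(x)$. A heavy coordinate has $\eta=\lambda=0$, a wall has $\eta=\lambda=1$, and each $R_{a'}$ stays within $\frac12$ of $R_{a'}(x)$. Give each wall $a'$ the number $\lfloor R_{a'}(x)+\frac12\rfloor$. In block $b$, these numbers are distinct and lie in $[m_b-h_b]$.

Let $a$ be heavy and of level $l$. Then $u_a^T$ equals the $a$th coordinate function on $\Bc_1(x)$. So for $x',x''$ in this ball,
\begin{equation}\label{eq:slow}
|\psi_a(x')-\psi_a(x'')|\le\frac1K\,d_{max}(x',x'')+\varsigma_l\,\Big|\int_{x_a''/\varsigma_l}^{x_a'/\varsigma_l}\frac{F_a(x'',\zeta)}{\bar F_a(x'')}\,d\zeta\Big| .
\end{equation}
The last term is at most $2|x_a'-x_a''|$, which gives the constant $3$.

Suppose in addition that $a$ is a client of the post occupied by a wall $a'$. Then $\kappa_{a'a}=1$ on $\Bc_1(x)$. Since $\dist(\psi_{a'}(x),\Z)\le p$,
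\[
\dist(u^l_{a'}(x),\Z)\le p+p_0+\sum_{l'>l}A_{l'}\le\delta_l/2 .
\]
Also $u^l_{a'}(x)=u^{l-1}_{a'}(x)+A_l\zig(x_a/\varsigma_l)$. So if $x',x''$ are close enough to $x$, in terms of $q$ and $K$, then the factor of $F_a(x'',\zeta)$ indexed by $a'$ is zero on the whole range of integration. The last term in \eqref{eq:slow} then vanishes.
\end{proof}

\section{Proof of the Tolerance Theorem}\label{sec:main}

\subsection{Choice of Parameters}

We need a standard consequence of the existence of expanders.

\begin{lemma}[Expander Lemma]\label{lem:exp}
For every $\beta\in(0,1)$ there is $q$ such that, for all large $n$, some $q$-regular graph on $n$ vertices has the following property. If a vertex set $A$ has $|A|\ge\beta n$, then at most $\beta(n-|A|)$ vertices have no neighbor in $A$.
\end{lemma}

\begin{proof}
By Friedman's theorem \cite{Fri}, for each even $q\ge4$ and all large $n$ there is a $q$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, have absolute value at most $2\sqrt{q-1}+1$. Choose $q$ so that this is at most $\beta q$. Let $\alpha=|A|/n$, and let $U$ be the set of vertices with no neighbor in $A$. The normalized adjacency operator sends $\mathbf 1_A-\alpha$ to a function equal to $-\alpha$ on $U$. Hence $|U|\alpha^2\le\beta^2\alpha(1-\alpha)n$, and the claim follows from $\alpha\ge\beta$.
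\end{proof}

Fix $t\ge1$. We construct a $(d+1,t/d)$-secluded partition with members of diameter at most $3$. Since $t$ is arbitrary, rescaling then proves Theorem~\ref{thm:main}. Choose the following in order.
\begin{enumerate}
\item Let $n_0=3+36Ct$ and $\gamma=2^{-n_0}/10$. Take $L$ from Theorem~\ref{thm:block}, and put $L'=\lceil72tL\rceil$.
\item Let $\beta_1=\min\{\gamma/4,\,1/(100L')\}$, with degree $q_1$ from Lemma~\ref{lem:exp}. Let $\beta_2=\min\{\beta_1,\,1/(3q_1L')\}$, with degree $q_2$.
\item Take $\Gamma$ and $p_0$ from Lemma~\ref{lem:stretch} with $q=3q_1q_2$ and $K=2000tL$. Put $p=\min\{p_0,\,1/(2000t\Gamma)\}$.
\item Choose $m$ large, then $s$ small, and then $s'\le\frac12$ small, so that Theorem~\ref{thm:block} applies in dimensions $m$ and $m+1$ and Lemma~\ref{lem:stretch} applies. We also require the $\beta_2$-expander to exist on $n=\lfloor m/2\rfloor$ vertices.
\item Let $d$ be large in terms of everything above, and put $\eps=t/d$.
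\end{enumerate}

Divide $[d]$ into $r$ blocks of size $m$ or $m+1$. Put a $\beta_1$-expander on the set of blocks and a $\beta_2$-expander on $\Z/n\Z$. Declare the $u$th coordinate of block $b'$ to be a client of $(b,\nu)$ if $b'$ is adjacent to $b$ and $u\bmod n$ is adjacent to $\nu\bmod n$. Each residue class contains at most three elements of $[m+1]$, so this relation has degree $q$. Let $\psi$ be the map given by Lemma~\ref{lem:stretch}.

\subsection{Colors and Crossings}

The \emph{palette} of size $k$ consists of the colors $c=0,\dots,k-1$. In each block, color $c$ uses the selector $Z$ from Theorem~\ref{thm:block}, with type $c\bmod N$ and threshold $\theta_c=\frac13+\frac c{3k}$. Rounding each block of $\psi(x)$ in this way gives a point $f_c(x)\in\Z^d$ within distance $\frac32$ of $x$. We use a \emph{small palette} of size $\lceil\gamma d\rceil$ and a \emph{large palette} of size $d+1$.

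Fix $x$. A \emph{crossing} at $x$ consists of a color $c$, a block, and a row $i$ of that block having the type of $c$, such that $Z_i\circ\psi>\theta_c$ at some but not all points of $\Bc_{2\eps}(x)$. Since $\eps$ is tiny, on this ball the rounded point is determined by the selected labels. So a color with $n'$ crossings takes at most $2^{n'}$ values on $\Bc_{2\eps}(x)$.

Classify the coordinates according to $\psi(x)$. Let block $b$ have $w_b$ walls, $w_b'$ inner walls and $\iota_b$ idle coordinates. Put $w(x)=\sum_bw_b$ and $w'(x)=\sum_bw'_b$. Call a heavy coordinate \emph{fast} if it is not a client of any occupied post, and let $U_b$ be the number of fast coordinates in block $b$.

We have $2\eps\le\eps_1$ and $2\Gamma\eps\le\eps_0$. By Theorem~\ref{thm:block} and Lemma~\ref{lem:stretch}, the oscillation of $\frac1NZ_i\circ\psi$ on $\Bc_{2\eps}(x)$ is at most $4\eps\sum_{a\text{ drives }i}\ell_a$, where
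\[
\ell_a=\frac1{1000t}+\begin{cases}3v_a&\text{if $a$ is fast,}\\0&\text{otherwise.}\end{cases}
\]
Thresholds of the same type are at least $N/(3k)$ apart. A half-open interval of length $\lambda$ therefore contains at most $\lceil3k\lambda/N\rceil$ of them. So the number of crossings in row $i$ is at most
\begin{equation}\label{eq:cross}
\Big\lceil\frac{12kt}d\sum_{a\text{ drives }i}\ell_a\Big\rceil .
\end{equation}

\begin{lemma}[Few Walls]\label{lem:few}
If $w(x)\le\gamma d$, then some color of the small palette has at most $n_0$ crossings at $x$.
\end{lemma}

\begin{proof}
Let $k=\lceil\gamma d\rceil$. By Theorem~\ref{thm:block}(c) and (d), at most $w(x)+\gamma d\le2k$ rows are driven. Summing \eqref{eq:cross} over these rows and using $\sum_av_a\le Cd$, we find at most $2k+k+36Ctk=n_0k$ crossings in total.
\end{proof}

\begin{lemma}[Many Walls]\label{lem:many}
If $w(x)>\gamma d$, then the large palette has at most $\min\{d,\ w'(x)+d/10\}$ crossings at $x$.
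\end{lemma}

\begin{proof}
Here $k\le2d$. By \eqref{eq:cross}, a row with $n'$ drivers, $n''$ of them fast, has at most $\lceil n'/40\rceil+L'n''$ crossings. Now $\lceil n'/40\rceil$ is at most $n'$ and at most $1+n'/40$. Also, at most $w_b'+\gamma m_b$ rows of block $b$ are driven. So the number $X_b$ of crossings in block $b$ satisfies
\begin{equation}\label{eq:Xb}
X_b\le L'U_b+\min\{m_b-\iota_b,\ w_b'+m_b/20\}.
\end{equation}

Call $b$ \emph{rich} if $w_b\ge\gamma m_b/2$. Let $A_b$ be the set of residues modulo $n$ of the numbers given to its walls. If $b$ is rich, then $|A_b|\ge w_b/3\ge\beta_2n$. Every neighbor $b'$ of a rich block $b$ therefore has
\begin{equation}\label{eq:U}
U_{b'}\le3\beta_2(n-|A_b|)\le2\beta_1m .
\end{equation}
Since $w(x)>\gamma d$, at least $\gamma r/4\ge\beta_1r$ blocks are rich. So all but $\beta_1r$ blocks have a rich neighbor, and $\sum_bU_b\le4\beta_1d$. Summing \eqref{eq:Xb} gives
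\[
\sum_bX_b\le d/25+w'(x)+d/20\le w'(x)+d/10 .
\]

It remains to prove $\sum_bX_b\le d$ when $w(x)>0.9d$. Call $b$ \emph{full} if $w_b\ge m_b/2$, and let $r'$ be the number of blocks that are not full. Each of these has at least $m/2$ coordinates that are not walls, so $r'\le0.4r$. By Lemma~\ref{lem:exp}, at most $\beta_1r'$ blocks have no full neighbor.

The walls of a full block $b$ have $w_b\ge n$ distinct numbers in $[w_b+\iota_b]$. At most $\iota_b$ elements of $[n]$ are missing from these numbers, so $n-|A_b|\le\iota_b$. Each block has $q_1$ neighbors, and so the first inequality in \eqref{eq:U} gives
\[
L'\sum_bU_b\le3\beta_2q_1L'\sum_{b\text{ full}}\iota_b+\beta_1L'r'(m+1)\le\sum_{b\text{ full}}\iota_b+0.02\,r'm .
\]
In \eqref{eq:Xb}, use the first entry of the minimum for the full blocks and the second entry for the others. We obtain
\[
\sum_bX_b\le\sum_{b\text{ full}}m_b+0.02\,r'm+0.55\sum_{b\text{ not full}}m_b\le d.\qedhere
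\]
\end{proof}

\subsection{The Partition}

Call $x$ \emph{shallow} if $w(x)\le\gamma d$, and \emph{deep} otherwise. A shallow point uses the first color of the small palette that has at most $n_0$ crossings at $x$. A deep point uses the first color of the large palette that has no crossing at $x$. These colors exist by Lemmas~\ref{lem:few} and~\ref{lem:many}.

Two points belong to the same member of the partition if they use the same color $c$ of the same palette and have the same value of $f_c$. Each member has diameter at most $3$.

Let $B$ be a closed ball of radius $\eps$. Then $B\subseteq\Bc_{2\eps}(x)$ for each $x\in B$. So each color of the large palette accounts for at most one member meeting $B$, and each color of the small palette accounts for at most $2^{n_0}$. If all points of $B$ are deep, it follows that $B$ meets at most $d+1$ members.

Suppose instead that $B$ contains a shallow point $x$. For $x'\in B$ we have $d_{max}(\psi(x),\psi(x'))\le2\Gamma\eps$. As $d$ is large, each inner wall of $\psi(x')$ is a wall of $\psi(x)$. Hence $w'(x')\le w(x)\le\gamma d$. If $x'$ is deep, then by Lemma~\ref{lem:many} the large palette has at most $d/5$ crossings at $x'$, so $x'$ uses a color $c\le d/5$. Thus the number of members meeting $B$ is at most
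\[
(d/5+1)+\lceil\gamma d\rceil2^{n_0}\le d+1 .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The Euclidean Tolerance Bound}\label{sec:euclid}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
In this proof, distances and the norm $|\cdot|$ are the usual Euclidean ones. Each bounded set meets only finitely many members. For each member $X$, choose $c_X\in X$ and put $u_X(x)=\max\{0,1-\dist(x,X)/\eps\}$. At each point, at most $d+1$ of these functions are positive and the largest equals $1$. Define
\[
f(x)=\int_0^1\operatorname{average}\{c_X:u_X(x)>\theta\}\,d\theta .
\]
This map is locally Lipschitz. If $u_X(x)>0$ then $|c_X-x|\le1+\eps$, and so $|f(x)-x|\le1+\eps$.

Fix an ordered list of members $X_1,\dots,X_n$ with $n\le d+1$. Consider the set of points where these are exactly the members with $u_X>0$, and where $u_{X_1}\ge\dots\ge u_{X_n}$. Countably many such sets cover $\R^d$. Let $b_l$ be the average of $c_{X_1},\dots,c_{X_l}$. On the set under consideration,
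\[
f=b_1+\sum_{l=2}^nu_{X_l}(b_l-b_{l-1}),\qquad |b_l-b_{l-1}|=\frac{|c_{X_l}-b_{l-1}|}l\le\frac{2+2\eps}l .
\]
Almost everywhere on this set, $Df=\sum_{l=2}^n(b_l-b_{l-1})\nabla u_{X_l}^T$ and $|\nabla u_{X_l}|\le1/\eps$. The determinant is zero if $n\le d$. If $n=d+1$, then $Df$ is a product of two square matrices, and Hadamard's inequality applies to each. So almost everywhere
\[
|\det Df|\le\frac{(2+2/\eps)^d}{(d+1)!}.
\]

For any $y$, the map $x\mapsto y+x-f(x)$ sends the closed ball of radius $1+\eps$ about $y$ into itself. By Brouwer's theorem, $y=f(x)$ for some $x$ in that ball. Thus the image of the ball of radius $R$ about the origin contains the ball of radius $R-1-\eps$. The area formula, with $R\to\infty$, now gives $(2+2/\eps)^d\ge(d+1)!\ge(d/3)^d$. Rearranging yields $\eps\le6/(d-6)$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:future}

Together with \cite{GR2}, our result shows that
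\[
\omega(1)\le d\,\eps^*(d)\le\ln(d+1).
\]
The first open question is the true rate of growth, and in particular whether $\eps^*(d)=\Theta(\log d/d)$. Our proof performs its duels one after another, each at a much finer scale than the last. A good explicit rate would seem to require performing most of them in parallel.

A second question is which other norms on $\R^d$ allow degree $d+1$ with tolerance $\omega(1/d)$. By Theorems~\ref{thm:main} and~\ref{thm:euclid}, the $\ell_\infty$ norm does and the Euclidean norm does not. The $\ell_p$ norms with $2<p<\infty$ are a natural next case.

\begin{thebibliography}{99}\small
\bibitem{CBPV} M. Chen, A. Bastan, A. Pavan and N. V. Vinodchandran. The price of list replicability: tight bounds for bias estimation. arXiv:2611.04532, 2026.
\bibitem{DPVV} P. Dixon, A. Pavan, J. Vander Woude and N. V. Vinodchandran. List and certificate complexities in replicable learning. NeurIPS, 2023.
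\bibitem{DGK} O. Dunkelman, Z. Geyzel, C. Keller, N. Keller, E. Ronen, A. Shamir and R. J. Tessler. Error resilient space partitioning. arXiv:2008.03675, 2020.
\bibitem{ER} P. Erd\H{o}s and C. A. Rogers. Covering space with convex bodies. \emph{Acta Arith.} 7, 1962.
\bibitem{Fil} A. Filtser. Scattering and sparse partitions, and their applications. arXiv:2001.04447, 2020.
\bibitem{Fri} J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.
\bibitem{GKKM} S. Ghentiyala, P. Kamath, R. Kumar and P. Manurangsi. Overcoming the randomness-utility trade-off in answering differentially private linear queries. arXiv:2609.02880, 2026.
\bibitem{Gol} O. Goldreich. Multi-pseudodeterministic algorithms. ECCC, 2019.
\bibitem{Gro} M. Gromov. \emph{Partial Differential Relations}. Springer, 1986.
\bibitem{HK} W. M. Hoza and A. R. Klivans. Preserving randomness for adaptive algorithms. RANDOM, 2018.
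\bibitem{KORW} G. Kindler, R. O'Donnell, A. Rao and A. Wigderson. Spherical cubes and rounding in high dimensions. FOCS, 2008.
\bibitem{Kui} N. H. Kuiper. On $C^1$-isometric imbeddings I, II. \emph{Indag. Math.} 17, 1955.
\bibitem{LS} U. Lang and T. Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. \emph{Int. Math. Res. Not.}, 2005.
\bibitem{Nash} J. Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60, 1954.
\bibitem{OS} D. Orden and F. Santos. Asymptotically efficient triangulations of the $d$-cube. \emph{Discrete Comput. Geom.} 30, 2003.
\bibitem{Sri} A. Srinivasan. Distributions on level-sets with applications to approximation algorithms. FOCS, 2001.
\bibitem{The} M. Theilli\`ere. Convex integration theory without integration. arXiv:1909.04908, 2019.
\bibitem{GR} J. Vander Woude, P. Dixon, A. Pavan, J. Radcliffe and N. V. Vinodchandran. The geometry of rounding. arXiv:2211.02694, 2022.
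\bibitem{GR2} J. Vander Woude, P. Dixon, A. Pavan, J. Radcliffe and N. V. Vinodchandran. Geometry of rounding: near optimal bounds and a new neighborhood Sperner's lemma. arXiv:2304.04837, 2023. See also: Replicability in learning: geometric partitions and KKM-Sperner lemma. NeurIPS, 2024.
\end{thebibliography}

\end{document}
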